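\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}{\operatorname{av}}

\title{Stable Rotating Waves in Strongly Coupled Lambda-Omega Lattice Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the stability of the rotating waves of the cubic Lambda-Omega (Ginzburg--Landau) system on the infinite square lattice for every sufficiently large coupling $\alpha$. The wave centred between four lattice sites is nonlinearly asymptotically stable, with diffusive decay rates, under small square-summable perturbations. No symmetry of the perturbation and no spectral hypothesis is assumed. The wave centred on a site is unstable. The distinction lies beyond all orders in $1/\alpha$: we prove asymptotic formulas, including prefactors, for the exponentially small energy barrier between the two waves and for the unstable eigenvalues. The proof locates the nearest complex singularities of the continuum vortex by means of a complete monotonicity property, and then follows its Fourier tail up to the frequency of the lattice.
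\end{abstract}

\section{Introduction}

A lattice dynamical system is a countable family of ordinary differential equations indexed by the points of a lattice. The standard model of this kind for an oscillatory medium is the Lambda-Omega system
\[
\dot z_{i,j}=\alpha\sum_{i',j'}(z_{i',j'}-z_{i,j})+z_{i,j}\big[\lambda(|z_{i,j}|)+\ii\omega(|z_{i,j}|)\big],\qquad (i,j)\in\Z^2,
\]
where $z_{i,j}\in\mathbb C$ and the sum runs over the four nearest neighbours. We study its principal example,
\begin{equation}\label{LDS}
\dot z_{i,j}=\alpha\sum_{i',j'}(z_{i',j'}-z_{i,j})+z_{i,j}\big(1+\ii\omega_0-|z_{i,j}|^2\big).
\end{equation}
A rotating wave is a periodic solution for which a quarter turn of the lattice has the same effect as a time shift by a quarter period.

Paullet and Ermentrout \cite{PE} obtained stable rotating waves on finite lattices with weak coupling. Bramburger \cite{B1,B2} took up the existence problem on $\Z^2$ for small $\alpha$. In \cite{B3}, which is our starting point, he gave sufficient conditions for nonlinear stability, again for small $\alpha$. His main intended application was the rotating wave of \eqref{LDS}, for which one of the conditions was supported only by computation and heuristics. Cuevas, James, Kevrekidis and Law \cite{CJKL} studied site-centred solutions of the same stationary equation by continuation from $\alpha=0$.

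One motive for this theory is to understand the partial differential equation that \eqref{LDS} discretizes, and that equation corresponds to the opposite limit $\alpha\to\infty$. There amplitude and phase evolve on the same time scale, so the reduction to a phase equation is lost. Nor can stability be inherited from the continuum. The continuum vortex is stable up to symmetries \cite{PFK,GPS}, but it has two neutral translation modes, and the lattice may push these either way. The force that the lattice exerts on the vortex, called the Peierls--Nabarro force, vanishes to every order in $1/\alpha$. Stability is therefore decided by the sign of an exponentially small quantity.

In one space dimension such quantities measure the splitting of separatrices of a planar map, for which there is a rigorous theory \cite{G,GS}. Formal exponential asymptotics for one-dimensional fronts and dark solitons are given in \cite{KC,LKP}. In two dimensions there is no such map. Jenkinson and Weinstein \cite{JW} proved exponentially small upper bounds for the barrier of localized solitons in dimensions up to three, and conjectured its sign. A vortex brings further difficulties. Its energy is infinite, its linearization has no spectral gap, and its translation modes are not square integrable.

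In this work we compute the Peierls--Nabarro force on the vortex to leading order and settle the stability problem for all large $\alpha$. To our knowledge neither the stability nor the sign of the barrier had been proved in this regime. We first replace the lattice by a translation invariant equation on $\R^2$ whose solution contains only frequencies up to $5\sqrt\alpha$. Sampling that solution gives a lattice equilibrium up to an error whose square is negligible against the force. Poisson summation then expresses the force through the Fourier tail of the solution, as an integral with a nonnegative integrand. Working with the Fourier tail follows the formal method of Akylas and Yang \cite{AY}, and the role of aliased frequencies is central in \cite{JW}. Our equation \eqref{B} for the tail is a Borel transform of the inner equation of the one-dimensional theory, where positivity has also been used to show that a splitting constant is nonzero \cite{GS}.

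Section~\ref{sec:spaces} introduces the function spaces. Section~\ref{sec:main} states the results, and Section~\ref{sec:app} gives two applications. The continuum vortex is studied in Section~\ref{sec:cont} and its band-limited version in Section~\ref{sec:band}. We construct the rotating waves and analyse their linearizations in Section~\ref{sec:lin}, and prove nonlinear stability in Section~\ref{sec:nonlin}. Section~\ref{sec:disc} describes what is left open.

\section{Spatial Settings}\label{sec:spaces}

Put $h=\alpha^{-1/2}$ and place the oscillators on $\Lambda_s=h\Z^2+s$, where $s\in\R^2$. After the factor $e^{\ii\omega_0t}$ is removed, \eqref{LDS} becomes
\begin{equation}\label{GL}
\dot z=\Delta_hz+N(z),\qquad N(z)=(1-|z|^2)z,
\end{equation}
with $\Delta_h$ the five-point Laplacian of step $h$. We write $\Lambda^\bullet=\Lambda_{(0,0)}$ and $\Lambda^\square=\Lambda_{(h/2,h/2)}$. We identify $\mathbb C$ with $\R^2$, and call $z$ \emph{equivariant} if $z(\gamma x)=\gamma z(x)$ for the eight symmetries $\gamma$ of the square. Without qualification, \emph{even} and \emph{odd} refer to $x\mapsto-x$.

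We use the same notation on $\R^2$ and on a lattice. On a lattice, integrals mean $h^2\sum$, $\nabla$ is the forward difference quotient, and $\Delta=\Delta_h$. The symbol $\partial_j$ always denotes a true derivative, taken before restriction to the lattice. We write $\|\cdot\|_p$ for the $L^p$ or $\ell^p$ norm and $\|\cdot\|=\|\cdot\|_2$. Here and in Sections~\ref{sec:cont}--\ref{sec:lin}, $h$ is small and the constants $c,C>0$ are independent of $h$.

The continuum vortex is $\Psi(x)=f(r)x/r$, where $r=|x|$ and
\begin{equation}\label{f}
f''+f'/r-f/r^2+Vf=0,\qquad V=1-f^2,\qquad f(0)=0,\quad f(\infty)=1.
\end{equation}
The profile $f$ is odd and real analytic, and $f'>0$ \cite{CEQ,HH}. At infinity it has a complete expansion $f\sim1-\frac12r^{-2}-\cdots$ in powers of $r^{-2}$, which may be differentiated termwise. Indeed, the error after the term of order $r^{-2n}$ tends to zero and solves $-\Delta y+(2+o(1))y=O(r^{-2n-2})$, so the maximum principle bounds it. Its derivatives are then bounded by interpolation.

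The linearization at $z$ and its quadratic form are
\[
L_z=-\Delta-N'(z),\qquad Q_z(\zeta)=\int|\nabla\zeta|^2-(1-|z|^2)|\zeta|^2+2(z\cdot\zeta)^2 .
\]
Let $\varpi=(r_0^2+r^2)^{1/2}$, with $r_0\ge1$ fixed below, and let $\cH$ be the Hilbert space with norm
\[
\|\zeta\|_\cH^2=\|\nabla\zeta\|^2+\|\zeta/\varpi\|^2+\|\Psi\cdot\zeta\|^2 .
\]
Compactly supported functions are dense in $\cH$. We use the theorem of del Pino, Felmer and Kowalczyk \cite{PFK}: \emph{on $\R^2$ the form $Q_\Psi$ is nonnegative on $\cH$, and it vanishes exactly on the span of $\partial_1\Psi$ and $\partial_2\Psi$.}

Let $\av\zeta\in\R^2$ be the mean of $\zeta$ over the unit disc. For a lattice function we take the mean of its bilinear interpolant $I\zeta$. Note that $\av\partial_j\Psi=f(1)e_j$.

\begin{lem}\label{lem:coer}
For suitable $r_0$, the following hold on $\R^2$, $\Lambda^\bullet$ and $\Lambda^\square$.
\begin{itemize}
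\item[(a)] $Q_\Psi(\zeta)\ge c\|\zeta\|_\cH^2+2\|\zeta/\varpi\|^2$ for equivariant $\zeta\in\cH$.
\item[(b)] $Q_\Psi(\zeta)\ge c\|\zeta\|_\cH^2$ for even $\zeta\in\cH$ with $\av\zeta=0$.
\end{itemize}
\end{lem}

\begin{proof}
We begin on $\R^2$ and write $\zeta=\sum\zeta_n(r)e^{\ii n\theta}$.

(a) Here $n\equiv1\pmod 4$ and each $\zeta_n$ is real. The term $\zeta'$ with $n=1$ and the remainder $\zeta''$ are orthogonal for $Q_\Psi$. By \eqref{f},
\[
\int_0^\infty\big((\partial_r\zeta_n)^2+(r^{-2}-V)\zeta_n^2\big)r\,dr=\int_0^\infty f^2\big(\partial_r(\zeta_n/f)\big)^2r\,dr\ge0 .
\]
Hence $Q_\Psi(\zeta'')\ge8\|\zeta''/r\|^2$ and $Q_\Psi(\zeta')\ge2\|f\zeta'\|^2$. Also $Q_\Psi(\zeta')\ge\|\zeta'/r\|^2-\|\zeta'\|^2$, and a convex combination gives $Q_\Psi(\zeta')\ge c\|\zeta'\|^2$. For large $r_0$ we obtain $Q_\Psi(\zeta)\ge8\|\zeta/\varpi\|^2$. Combine this with $Q_\Psi(\zeta)\ge\|\zeta\|_\cH^2-C\|\zeta/\varpi\|^2$.

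(b) Now $n$ is even. The circular mean of $2(\Psi\cdot\zeta)^2$ is at least $f^2|\zeta_2+\bar\zeta_0|^2$, and $|\zeta_0|^2\le\frac53|\zeta_2|^2+\frac52|\zeta_2+\bar\zeta_0|^2$. So for $r\ge r_1$, with $r_1$ large,
\[
\int_0^{2\pi}\big(r^{-2}|\partial_\theta\zeta|^2+2(\Psi\cdot\zeta)^2\big)d\theta\ge\frac{3}{2r^2}\int_0^{2\pi}|\zeta|^2d\theta,\qquad V\le\frac5{4r^2}.
\]
Thus $Q_\Psi(\zeta)\ge c\|\zeta\|_\cH^2-C\int_{r<r_1}|\zeta|^2$. If (b) failed, a normalized sequence with $Q_\Psi\to0$ and $\av=0$ would converge weakly to zero by \cite{PFK}. It would then converge to zero locally in $L^2$, contradicting the last inequality.

On a lattice, $I$ preserves both symmetry classes, and $\|\nabla I\zeta\|\le\|\nabla\zeta\|$ by convexity. The functions $\Psi$, $V^{1/2}$ and $1/\varpi$ are bounded and have gradients $O(1/\varpi)$. Comparing values on each lattice square shows that replacing $\zeta$ by $I\zeta$ changes each of $\|\Psi\cdot\zeta\|$, $\|V^{1/2}\zeta\|$ and $\|\zeta/\varpi\|$ by at most $Ch\|\zeta\|_\cH$. Both inequalities therefore pass to the lattice with a smaller $c$.
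\end{proof}

Let $X$ and $Y$ be the spaces of equivariant functions and distributions with norms
\[
\|U\|_X=\|\varpi U\|_\cH\asymp\|\varpi\nabla U\|+\|U\|+\|\varpi\Psi\cdot U\|,\qquad \|g\|_Y=\|\varpi g\|_{\cH^*}.
\]

\begin{lem}\label{lem:XY}
On $\R^2$, $\Lambda^\bullet$ and $\Lambda^\square$ the following hold with bounds independent of $h$.
\begin{itemize}
\item[(a)] $L_\Psi:X\to Y$ is an isomorphism.
\item[(b)] $U\mapsto L_{\Psi+U}$ is a bounded polynomial map from $X$ to $\mathcal L(\cH,\cH^*)$ and to $\mathcal L(X,Y)$.
\item[(c)] $U\mapsto\varpi(|\Psi+U|^2-|\Psi|^2)$ and $U\mapsto\varpi(N(\Psi+U)-N(\Psi))$ are bounded polynomial maps from $X$ to $L^2$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Since $|\nabla\varpi|\le1$, the bilinear form $Q_\Psi(\zeta/\varpi,\varpi\eta)$ is bounded on $\cH$. For $\eta=\zeta$ it equals $Q_\Psi(\zeta)$ minus
\[
\int\frac{|\nabla\varpi|^2}{\varpi^2}|\zeta|^2\qquad\text{or}\qquad\sum_{\text{edges }xy}\frac{(\varpi(x)-\varpi(y))^2}{\varpi(x)\varpi(y)}\,\zeta(x)\cdot\zeta(y).
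\]
Either expression is at most $2\|\zeta/\varpi\|^2$. Apply Lemma~\ref{lem:coer}(a) and the Lax--Milgram theorem.

(b), (c) The Sobolev inequality $\|g\|\le C\|\nabla g\|_1$ holds on the plane and on the lattice. Applied to $|\zeta|^2/\varpi$, $\varpi|U|^2$ and $\varpi|U|^3$, it gives
\[
\||\zeta|^2/\varpi\|\le C\|\zeta\|_\cH^2,\qquad\|\varpi|U|^2\|\le C\|U\|_X^2,\qquad\|\varpi|U|^3\|\le C\|U\|_X^3 .
\]
In particular $\||U||\zeta|\|\le C\|U\|_X\|\zeta\|_\cH$. These bounds control every term of
\[
Q_{\Psi+U}(\zeta)-Q_\Psi(\zeta)=\int(2\Psi\cdot U+|U|^2)|\zeta|^2+4(\Psi\cdot\zeta)(U\cdot\zeta)+2(U\cdot\zeta)^2 .
\]
This proves (b), since $L_{\Psi+U}-L_\Psi$ commutes with multiplication by $\varpi$. For (c), write $N(\Psi+U)-N(\Psi)=VU-(2\Psi\cdot U+|U|^2)(\Psi+U)$, and use in addition that $U$ and $\varpi\Psi\cdot U$ are bounded in $H^1\subset L^4$.
\end{proof}

To restrict functions from $\R^2$ to $\Lambda_s$ we use the Sobolev inequality on each lattice square $S$:
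\begin{equation}\label{sample}
\sum_Sh^2\sup_S|g|^2\le C\sum_{j=0}^2h^{2j}\|\nabla^jg\|_{L^2(\R^2)}^2 .
\end{equation}

\section{Main Results}\label{sec:main}

From now on a \emph{rotating wave} is a bounded equivariant equilibrium $z$ of \eqref{GL} with $\re z(x)>0$ for $x_1>0$. It is \emph{plaquette-centred} if it is defined on $\Lambda^\square$, and \emph{site-centred} if it is defined on $\Lambda^\bullet$. The corresponding solution of \eqref{LDS} is $e^{\ii\omega_0t}z$. The waves considered in \cite{B1,B2,B3} are centred on a plaquette.

\begin{thm}\label{thm:main}
There is $\alpha_0$ such that for every $\alpha\ge\alpha_0$, system \eqref{GL} has exactly one plaquette-centred rotating wave $z^\square$ and exactly one site-centred rotating wave $z^\bullet$. The wave $z^\square$ is asymptotically stable. More precisely, there is $\delta_0=\delta_0(\alpha)>0$ such that every solution with $\|z(0)-z^\square\|_2\le\delta_0$ exists for all $t\ge0$ and satisfies
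\begin{equation}\label{decay}
\|z(t)-z^\square\|_p\le C_{\alpha,p}\,(1+t)^{-\frac1q+\frac1p}\,\|z(0)-z^\square\|_q,\qquad q\in\{1,2\},\quad 2\le p<\infty .
\end{equation}
In particular $z(t)\to z^\square$ uniformly on the lattice.
\end{thm}

The second theorem measures the effect responsible for this stability. Let $\rho$ be the radius of convergence of the Taylor series of $f$ at zero. Let $B$ be the continuous solution of
\begin{equation}\label{B}
2\sin^2(\tau/2)\,B(\tau)=(B*B*B)(\tau)\quad(0\le\tau\le\pi),\qquad B(\tau)=1+O(\tau^2),
\end{equation}
where $B$ is extended by zero outside $[0,\pi]$. Put
\[
\Theta=(B*B*B*B)(2\pi).
\]
We show below that $0<\rho<\infty$, and that $B$ exists, is unique and is positive on $[0,\pi]$. Thus $\Theta>0$. System \eqref{GL} is the gradient flow of the energy with density
\[
\mathsf e_z(x)=\frac12\sum_{j=1}^2|z(x+he_j)-z(x)|^2+\frac{h^2}4\big(1-|z(x)|^2\big)^2 .
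\]

\begin{thm}\label{thm:PN}
For $\alpha\ge\alpha_0$ the wave $z^\bullet$ is nonlinearly unstable in $\ell^2$. The positive spectrum of $-L_{z^\bullet}$ consists of exactly two eigenvalues $\mu_1,\mu_2$, counted with multiplicity. As $\alpha\to\infty$,
\begin{equation}\label{eig}
\mu_j=\big(16\pi\Theta\rho^{-1/2}+o(1)\big)\,\alpha^{7/4}e^{-2\pi\rho\sqrt\alpha},\qquad j=1,2,
\end{equation}
and the energy difference between the two waves is the absolutely convergent sum
\begin{equation}\label{barrier}
\sum_{x\in h\Z^2}\Big(\mathsf e_{z^\bullet}(x)-\mathsf e_{z^\square}\big(x+(\tfrac h2,\tfrac h2)\big)\Big)=\big(16\pi\Theta\rho^{1/2}+o(1)\big)\,\alpha^{5/4}e^{-2\pi\rho\sqrt\alpha}.
\end{equation}
\end{thm}

The passage from linear to nonlinear stability does not require $\alpha$ to be large. It needs only the following condition, which we verify for large $\alpha$ in Section~\ref{sec:lin}.

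\begin{hyp}\label{hyp}
The plaquette-centred rotating wave $z^\square$ satisfies $1-|z^\square|^2\in\ell^2$, and there is $c>0$ with $Q_{z^\square}(\zeta)\ge c\|\zeta/\varpi\|^2$ for all finitely supported even $\zeta$.
\end{hyp}

\begin{thm}\label{thm:nl}
Let $\alpha>0$ be arbitrary. A rotating wave that satisfies Hypothesis~\ref{hyp} is asymptotically stable in the sense of Theorem~\ref{thm:main}.
\end{thm}

\begin{rmk}
The exponents in \eqref{decay} are those of the discrete heat equation. For $q=1$ they are the $\ell^p$ rates sought in \cite{B3}, and the case $q=2$ addresses the question raised there about data outside $\ell^1$. None of the hypotheses or results of \cite{B1,B2,B3} is used below.
\end{rmk}

\section{Applications of the Main Results}\label{sec:app}

\subsection{Localization of the Amplitude}

It was conjectured in \cite{B3}, for small $\alpha$, that $|z^\square|-1\in\ell^p$ for every $p>1$. This property holds for $\alpha\ge\alpha_0$. Indeed, our construction gives $z^\square-\Psi\in X$, so $1-|z^\square|^2\in V+\varpi^{-1}\ell^2$ by Lemma~\ref{lem:XY}(c), and H\"older's inequality applies.

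\subsection{The Discrete Gross--Pitaevskii Equation}

The wave $z^\square$ is also an equilibrium of $\ii\dot z+\Delta_hz+N(z)=0$. Write $z=z^\square e^\psi$ with $\psi=a+\ii\varphi\in\ell^2$, and set
\begin{equation}\label{star}
\|\psi\|_*^2=\|a\|^2+\|\nabla\varphi\|^2 .
\end{equation}
The relative energy $\mathcal E$ of Section~\ref{sec:nonlin} is conserved by this flow. By Lemma~\ref{lem:energy} it is comparable to $\|\psi\|_*^2$ when the latter is small, and then $\|\dot\psi\|\le C\|\psi\|_*$. Hence, for $\alpha\ge\alpha_0$ and small $\|\psi(0)\|_*$, the solution is global and $\|\psi(t)\|_*\le C_\alpha\|\psi(0)\|_*$ for all $t\in\R$. In contrast with the continuum result \cite{GPS}, no translation has to be factored out.

\section{The Fourier Tail of the Continuum Vortex}\label{sec:cont}

We use $\hat g(k)=(2\pi)^{-2}\int ge^{-\ii k\cdot x}dx$, so that $\widehat{g_1g_2}=\hat g_1*\hat g_2$, and we put $D=-\ii\nabla$. Maps into $\R^2$ are transformed componentwise, and the dot product is extended bilinearly to $\mathbb C^2$.

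\subsection{Complex Singularities}

\begin{lem}\label{lem:CM}
The functions $F=f/r$ and $V$ are completely monotone functions of $r^2$.
\end{lem}

\begin{proof}
Let $T=-r^{-1}\partial_r$ and $\Delta_{(d)}=\partial_r^2+(d-1)r^{-1}\partial_r$, so that $T\Delta_{(d)}=\Delta_{(d+2)}T$. We must show that $T^nF\ge0$ and $T^nV\ge0$ for all $n$. Put $P=f'>0$ and $G=TF$. Equation \eqref{f} reads $-\Delta_{(4)}F=VF$, so $G=r^{-4}\int_0^rt^3VF\,dt>0$. Differentiation gives
\[
TV=2FP,\qquad(-\Delta_{(2)}+2-3V)P-2G=0,\qquad(-\Delta_{(6)}-V)G-2F^2P=0 .
\]
Let $n\ge1$ and suppose that $T^jP,T^jG\ge0$ for $j<n$. Then $T^jF,T^jV\ge0$ for $j\le n$. By the Leibniz rule, $(P_n,G_n)=(T^nP,T^nG)$ satisfies
\begin{equation}\label{coop}
(-\Delta_{(2+2n)}+2-3V)P_n-2G_n\ge0,\qquad(-\Delta_{(6+2n)}-V)G_n-2F^2P_n\ge0 .
\end{equation}
The pair $r^{-n}(P,G)$ satisfies \eqref{coop} strictly for $r>0$, because
\[
-\Delta_{(d+2n)}(r^{-n}\phi)=r^{-n}\big(-\Delta_{(d)}+n(n+d-2)r^{-2}\big)\phi .
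\]
The functions $P_n,G_n$ are bounded near zero. They are positive for large $r$, since the expansions of $P$ and $G$ both begin with $r^{-3}$. Suppose one of them is negative somewhere, and take the least $\gamma>0$ for which both components of $(P_n,G_n)+\gamma r^{-n}(P,G)$ are nonnegative. One component then attains the minimum value zero at some $r>0$. At that point the left side of the corresponding inequality in \eqref{coop} is nonpositive, which contradicts strictness. This completes the induction.
\end{proof}

\begin{lem}\label{lem:sing}
We have $0<\rho<\infty$. The function $f$ extends holomorphically to the union of $\{\re r^2>-\rho^2\}$ with a small disc about $\ii\rho$ slit along $\ii[\rho,\infty)$. In the slit disc, $(r-\ii\rho)f(r)\to\sqrt2$ as $r\to\ii\rho$. In each horizontal strip, $Vf=O(|r|^{-2})$ as $|\re r|\to\infty$.
\end{lem}

\begin{proof}
By Bernstein's theorem, $F$ and $V$ have the form $\int_0^\infty e^{-r^2\tau}d\nu(\tau)$ with positive measures $\nu$. Their Taylor coefficients in $-r^2$ are nonnegative, and by monotone convergence the integrals converge for $\re r^2>-\rho^2$. Their moduli at $r$ are bounded by their values at $(\re r^2)^{1/2}$. This gives the first extension and the decay.

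The function $g(t)=-\ii f(\ii t)$ has nonnegative Taylor coefficients and solves
\[
g''+g'/t-g/t^2=g+g^3 .
\]
By Pringsheim's theorem its maximal interval of existence is $[0,\rho)$. The increasing function $y=t^{1/2}g\ge ct^{3/2}$ solves $y''=(1+\frac34t^{-2})y+y^3/t$. Thus $y''\ge cy^2$ for $t\ge1$, so $\rho<\infty$, and $y\to\infty$ as $t\to\rho$. Integrating $y''\sim y^3/\rho$ gives $y'\sim y^2/\sqrt{2\rho}$. With $\delta=\rho-t$, it follows that $p=\delta g$ and $q=\delta^2g'$ both tend to $\sqrt2$.

In the time variable $-\log\delta$ we have
\[
\dot\delta=-\delta,\qquad\dot p=q-p,\qquad\dot q=p^3-2q+\delta^2p(1+t^{-2})-\delta q/t,\qquad t=\rho-\delta .
\]
This system is autonomous and holomorphic near its equilibrium $(0,\sqrt2,\sqrt2)$, to which our orbit converges. Flowing from late points of the orbit for imaginary times of modulus at most $\pi$ continues $g$ to small $\delta$ with $|\arg\delta|\le\pi$. By continuous dependence, $\delta g\to\sqrt2$ uniformly there. Since $r-\ii\rho=-\ii\delta$, this is the assertion.
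\end{proof}

For $\nu\ge0$ define
\[
w_\nu(k)=\Big(\frac\rho{2\pi}\Big)^{1/2}(1+|k|)^{\nu-1/2}e^{-\rho|k|}.
\]

\begin{prop}\label{prop:tail}
The transform $\hat\Psi$ is continuous for $k\ne0$, and $\hat\Psi(k)=\big(-\ii\sqrt2\,k/|k|+o(1)\big)w_0(k)$ as $|k|\to\infty$.
\end{prop}

\begin{proof}
Since $-\Delta\Psi=V\Psi$ and $Vf$ is odd,
\[
|k|^2\hat\Psi(k)=-\frac{\ii k}{2\pi|k|}\int_0^\infty Vf\,J_1(|k|r)\,r\,dr=-\frac{\ii k}{4\pi|k|}\int_{\R+\ii0}Vf\,H_1^{(1)}(|k|r)\,r\,dr .
\]
The integrals converge absolutely. By Lemma~\ref{lem:sing} we may raise the contour to $\im r=\rho+\delta_1$, for a small fixed $\delta_1>0$, except for a loop that passes around the slit at distance $1/|k|$. The horizontal parts contribute $O(e^{-(\rho+\delta_1)|k|})$. On the loop put $r=\ii\rho+y/|k|$. For fixed $y$,
\[
Vf\sim-2\sqrt2\,|k|^3y^{-3},\qquad rH_1^{(1)}(|k|r)\sim-\ii\Big(\frac{2\rho}{\pi|k|}\Big)^{1/2}e^{-\rho|k|}e^{\ii y},
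\]
and on the whole loop the left sides are bounded by constant multiples of the right sides in modulus. The loop integral of $y^{-3}e^{\ii y}$ is $-\pi\ii$. By dominated convergence the contour integral is $(4\sqrt{\pi\rho}+o(1))|k|^{3/2}e^{-\rho|k|}$, as required.
\end{proof}

\subsection{Integral Bounds}

Let $\phi(k)$ be a family of functions depending on $h$, and let $\beta$ be continuous on $[0,\infty]\times S^1$. We say that $\phi$ has \emph{order} $\nu$ and \emph{profile} $\beta$ if $|\phi|\le Cw_\nu$ and
\[
\phi(k)/w_\nu(k)-\beta(h|k|,k/|k|)\to0\quad\text{as }|k|\to\infty,\text{ uniformly in }h.
\]

\begin{lem}\label{lem:conv}
We have $w_\nu*w_{\nu'}\le Cw_{\nu+\nu'+1}$. If $\phi,\phi'$ have orders $\nu,\nu'$ and profiles $\beta,\beta'$, then $\phi*\phi'$ has order $\nu+\nu'+1$ and profile
\[
(\tau,e)\mapsto\int_0^1t^\nu(1-t)^{\nu'}\beta(t\tau,e)\,\beta'((1-t)\tau,e)\,dt .
\]
\end{lem}

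\begin{proof}
We may assume $|k|\ge1$. With $e=k/|k|$, use the elliptic coordinates
\[
p=\tfrac12k+\tfrac12|k|(\cosh u\cos v\;e+\sinh u\sin v\;e^\perp),\qquad u\in\R,\quad 0<v<\pi .
\]
Then $|p|+|k-p|=|k|\cosh u$ and $dp=|p||k-p|\,du\,dv$. Put $u=y|k|^{-1/2}$ and $t=\frac12(1+\cos v)$. The density of $w_\nu(p)w_{\nu'}(k-p)\,dp/w_{\nu+\nu'+1}(k)$ with respect to $dy\,dv$ is at most
\[
C(\cosh u)^{\nu+\nu'+1}e^{-\rho|k|(\cosh u-1)}\le Ce^{-\rho y^2/4}.
\]
As $|k|\to\infty$ it tends to $(\rho/2\pi)^{1/2}e^{-\rho y^2/2}t^{\nu+1/2}(1-t)^{\nu'+1/2}$, while $p/|k|-te\to0$. Also $|dt|=\sqrt{t(1-t)}\,dv$. Apply dominated convergence along any sequence for which $(h|k|,e)$ converges in $[0,\infty]\times S^1$.
\end{proof}

Let $\Sigma=\{t_1+t_2+t_3=1,\ t_j\ge0\}$, with the measure $dt=dt_1dt_2$ of mass $\frac12$. By the lemma, a triple convolution has order $\nu_1+\nu_2+\nu_3+2$ and profile $\int_\Sigma\prod_jt_j^{\nu_j}\beta_j(t_j\tau,e)\,dt$.

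Fix a smooth radial function $0\le\chi\le1$ that equals one for $|\xi|\le4$ and vanishes for $|\xi|\ge5$. Split $\Psi=\Psi_\flat+\Psi_\sharp$, where $\Psi_\flat=\chi(5D)\Psi$. Then $|\hat\Psi_\sharp|\le Cw_0$. The function $\Psi_\flat$ is bounded and has spectrum in $|k|\le1$, but its transform is not integrable. For that reason we use the local norms
\[
[g]_k=\|\hat g\|_{L^2(\{|p-k|\le1\})}.
\]
They obey the rules
\begin{align}
&[g_1g_2]_k\le\int|\hat g_1(p)|\,[g_2]_{k-p}\,dp,\label{R1}\\
&[g_1]\le w_\nu,\ \ [g_2]\le w_{\nu'}\ \Longrightarrow\ |\widehat{g_1g_2}|\le Cw_{\nu+\nu'+1},\label{R2}\\
&[g]\le w_\nu\ \Longrightarrow\ [\Psi_\flat g]\le Cw_\nu.\label{R3}
\end{align}
The first is Minkowski's inequality. The second follows from the Cauchy--Schwarz inequality on unit discs and Lemma~\ref{lem:conv}. For the third, only the part of $\hat g$ in $|p-k|\le2$ contributes to $[\Psi_\flat g]_k$, and Plancherel's theorem applies.

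\section{A Band-Limited Vortex}\label{sec:band}

\subsection{Existence}

The symbol of $-\Delta_h$ is $h^{-2}\sigma(hk)$, where $\sigma(\xi)=4\sin^2(\xi_1/2)+4\sin^2(\xi_2/2)$. Since $5<2\pi$, the function
\[
m(\xi)=\chi(\xi)|\xi|^2/\sigma(\xi)
\]
is smooth away from zero. It satisfies $|m-1|\le C|\xi|^2$ and $|\nabla m|\le C|\xi|$.

\begin{prop}\label{prop:Z}
There is a smooth equivariant $Z=\Psi+U$ on $\R^2$, with spectrum in $|k|\le5/h$, such that
\begin{equation}\label{Zeq}
-\Delta Z=m(hD)N(Z),\qquad\text{and hence}\qquad-\Delta_hZ=\chi(hD)N(Z).
\end{equation}
It satisfies $\|U\|_X\le Ch^2$ and $|U|+\varpi|\nabla U|\le Ch$. On every lattice $\Lambda_s$,
\begin{equation}\label{Zlat}
\|\varpi U\|_\cH\le Ch^2,\qquad\|\varpi\partial_jU\|_\cH\le Ch,\qquad\|\partial_1^2Z\|_\cH\le C .
\end{equation}
\end{prop}

\begin{proof}
The equation for $U$ is
\begin{equation}\label{Ueq}
L_\Psi U=\big(N(\Psi+U)-N(\Psi)-N'(\Psi)U\big)+(m(hD)-1)N(\Psi+U).
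\end{equation}
Write $m-1=\sum_j\xi_jm_j$ with $m_j=\xi_j(m-1)/|\xi|^2$. Each $m_j$ is bounded and Lipschitz, and vanishes at zero. Integration by parts gives $\|\varpi\partial_jg\|_{\cH^*}\le C\|\varpi g\|$. By Plancherel's theorem,
\[
\|(m(hD)-1)g\|_Y\le Ch\sum_j\|\varpi m_j(hD)g\|\le C\min\big\{h\|\varpi g\|,\ h^2(\|g\|+\|\varpi\nabla g\|)\big\}.
\]
Use the second bound for $N(\Psi)$ and the first for differences. By Lemma~\ref{lem:XY}, the right side of \eqref{Ueq} is $O(h^2)$ in $Y$ at $U=0$ and has Lipschitz constant $O(h)$ on $\|U\|_X\le h$. The contraction principle gives a solution with $\|U\|_X\le Ch^2$.

By \eqref{Zeq}, $Z$ has the stated spectrum, so $U=\chi(hD/2)U+(\chi(hD/2)-1)\Psi$. Since $|\nabla^n\Psi|\le C_n\varpi^{-n}$, the last term and all its derivatives are $O(h^n\varpi^{-n})$ for every $n$. Differentiating the convolution kernel in the first term gives $\|\varpi\nabla^jU\|\le C_jh^{3-j}$ for $j\ge1$. The remaining bounds follow from \eqref{sample}.
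\end{proof}

\subsection{The Fourier Tail}

At frequencies of order $1/h$, the transform $\hat Z$ differs from $\hat\Psi$ by a factor of order one. The next lemma defines that factor.

\begin{lem}\label{lem:b}
There is a unique continuous $b:\R^2\to\R$ with $b=1+O(|\xi|^2)$ and
\begin{equation}\label{beq}
b=m\,\mathcal C,\qquad\mathcal C(\xi)=2\int_\Sigma b(t_1\xi)b(t_2\xi)b(t_3\xi)\,dt .
\end{equation}
It is even and nonnegative, it is positive for $|\xi|\le4$, and it vanishes for $|\xi|\ge5$. The unique solution of \eqref{B} is $B(\tau)=b(\tau e_1)$, $0\le\tau\le\pi$.
\end{lem}

\begin{proof}
On a small disc use the distance $\sup|b-\tilde b|/|\xi|^2$. Since $6\int_\Sigma t_1^2\,dt=\frac12$, the Lipschitz constant of $b\mapsto m\mathcal C$ on any fixed ball about $b=1$ tends to at most $\frac12$ as the disc shrinks. This gives local existence, uniqueness and positivity, on the disc and on each ray.

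Along a ray the equation is $b=2m\tau^{-2}\,b*b*b$. Let $b_1$ and $b_2$ be the restrictions of $b$ to $[0,\tau_0]$ and $(\tau_0,2\tau_0]$. On the second interval, $b^{*3}=b_1^{*3}+3b_1^{*2}*b_2$. Thus $b_2$ solves a linear Volterra equation with nonnegative kernel and nonnegative source, and the source is positive where $\tau\le4$. The data depend continuously on the ray. Finitely many doublings complete the proof.
\end{proof}

Define $A=b(hD)\Psi_\sharp$. By Proposition~\ref{prop:tail} and Lemma~\ref{lem:conv},
\begin{equation}\label{profiles}
\begin{split}
&\hat A\ \text{ has order $0$ and profile }-\ii\sqrt2\,b(\tau e)\,e,\\
&\widehat{|A|^2A}\ \text{ has order $2$ and profile }\ \ii\sqrt2\,\mathcal C(\tau e)\,e .
\end{split}
\end{equation}

\begin{prop}\label{prop:E}
The error $E=Z-\Psi_\flat-A$ satisfies $\sup_k[E]_k/w_0(k)\to0$ as $h\to0$.
\end{prop}

\begin{proof}
\emph{Step 1: the weight.} We have $6\int_\Sigma t_3^{3/2}dt=\frac{24}{35}<\frac34$. We can therefore fix $\gamma>0$ such that
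\begin{equation}\label{34}
6m(\xi)\int_\Sigma b(t_1\xi)b(t_2\xi)\,t_3^{3/2}e^{-\gamma(1-t_3)|\xi|}\,dt\le\frac34\qquad(|\xi|\le6).
\end{equation}
Indeed, near $\xi=0$ this holds for all $\gamma\ge0$ by continuity, and elsewhere it holds for large $\gamma$. Put
\[
W(k)=h^{3/2}w_{3/2}(k)\,e^{\gamma\min(h|k|,6)} .
\]
For $|k|\le6/h$ we have $W\le Cw_0$. Since $E$ has spectrum in $|k|\le5/h$, it suffices to prove $[E]\le o(1)W$.

\emph{Step 2: the equation.} Let $\Pi$ be the sharp Fourier projection onto $|k|>K$, where $K\ge5$ is a large constant fixed below. Put $\mathcal G=\Pi\,m(hD)|D|^{-2}$ and $E_0=(1-\Pi)E$. Since $|\hat A-\hat\Psi_\sharp|\le Ch^2w_2$ and $E=U-(A-\Psi_\sharp)$, we have $\|E\|\le Ch^2$ and $\|E\|_\infty\le Ch$. Hence $[E_0]\le C_Kh^{1/2}W$ and $\|E_0\|_\infty\le C_Kh^2$. By \eqref{Zeq}, $\Pi E$ is a fixed point of
\[
\Phi(g)=\mathcal GN(\Psi_\flat+A+E_0+g)-\Pi A .
\]

\emph{Step 3: the residual.} Let $\mathcal R=\mathcal GN(\Psi_\flat+A)-\Pi A$. Since $\mathcal GN(\Psi)=\Pi\,m(hD)\Psi_\sharp$,
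\[
\mathcal R=\mathcal G\big(N(\Psi_\flat+A)-N(\Psi)\big)+\Pi\,(m-b)(hD)\Psi_\sharp .
\]
Rules \eqref{R2} and \eqref{R3} give $[\mathcal R]\le Ch^2w_2\le C(h+h|k|)^{1/2}W$.

There is a second bound. We have $\mathcal GN(\Psi_\flat)=0$, and the terms of $N(\Psi_\flat+A)$ with one or two factors $A$ have local norms $O(w_1)$. By \eqref{beq} and \eqref{profiles}, the profiles of $-\mathcal G(|A|^2A)$ and $\Pi A$ agree. Hence $[\mathcal R]_k/w_0(k)\to0$ as $|k|\to\infty$, uniformly in $h$. Use the first bound where $h|k|\le\eta$ and the second where $h|k|\ge\eta$. Since $\eta>0$ is arbitrary, $[\mathcal R]\le o(1)W$ as $h\to0$.

\emph{Step 4: linear and nonlinear terms.} Let $g$ have spectrum in $|k|\le5/h$ and satisfy $[g]\le\delta W$, with $\delta\le1$. The part of $N'(\Psi_\flat+A)g$ with two factors $A$ is $-|A|^2g-2(A\cdot g)A$. By \eqref{R1} and Lemma~\ref{lem:conv}, its local norm at $k=\xi/h$, $|\xi|\le6$, is at most
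\[
3\delta\,|\hat A|*|\hat A|*W=\delta(1+|k|)^2W\Big(6\int_\Sigma b(t_1\xi)b(t_2\xi)\,t_3^{3/2}e^{-\gamma(1-t_3)|\xi|}dt+o(1)\Big).
\]
Here $o(1)$ refers to $|k|\to\infty$ and is uniform in $h$. The other linear terms are at most $C\delta(1+|k|)W$. So \eqref{34} gives
\[
[\mathcal GN'(\Psi_\flat+A)g]\le\tfrac45\delta W
\]
if $K$ is large and $h$ is small. In the terms that are quadratic or cubic in $g$, bound one factor $g$ by $C\delta h^{3/2}w_{3/2}$ and the other factors $g$ by $C\delta w_0$. After applying $\mathcal G$, these terms are at most $C\delta^2W$.

\emph{Step 5: conclusion.} Fix a small $\delta>0$. Let $\mathcal S$ be the set of real $L^2$ vector fields with spectrum in $|k|\le5/h$ and $[g]\le\delta W$. It is closed in $L^2$. Steps 2--4 show that $[\Phi(g)]\le(\frac45\delta+C\delta^2+o(1))W$ on $\mathcal S$, so $\Phi(\mathcal S)\subset\mathcal S$ for small $h$.

For small $h$, the functions $E_0$ and $\Pi E$ and all members of $\mathcal S$ are bounded by one. For such functions $\|\Phi(g)-\Phi(\tilde g)\|\le CK^{-2}\|g-\tilde g\|$, with $C$ independent of $K$, and we take $CK^{-2}\le\frac12$. The iterates $\Phi^n(0)\in\mathcal S$ then converge to $\Pi E$, so $\Pi E\in\mathcal S$. As $\delta$ is arbitrarily small, the proof is complete.
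\end{proof}

\subsection{The Pinning Force}

The defect of $Z$ in the lattice equation is
\[
R=-\Delta_hZ-N(Z)=(\chi(hD)-1)N(Z).
\]
Its spectrum lies in $4/h\le|k|\le15/h$. By Proposition~\ref{prop:E}, \eqref{R2} and \eqref{R3},
\begin{equation}\label{Rsplit}
R=R_1+R_2,\qquad R_1=(1-\chi(hD))(|A|^2A),\qquad[R_2]\le o(1)w_2 .
\end{equation}
Define
\[
\eps=e^{-7\rho/(2h)},\qquad M=16\pi^3\Theta\rho^{1/2}h^{-9/2}e^{-2\pi\rho/h}.
\]
Since $7>2\pi$, we have $\eps^2=o(h^nM)$ for every $n$.

\begin{lem}\label{lem:R}
For $0\le j\le2$ we have $|\nabla^jR|\le C\eps\varpi^{-4}$ on $\R^2$.
\end{lem}

\begin{proof}
By \eqref{Rsplit}, $|R|\le\|\hat R\|_1\le Ch^{-3}e^{-4\rho/h}$. We show below that $|R|\le C\varpi^{-40}$. The geometric mean with weights $\frac9{10}$ and $\frac1{10}$ then gives $|R|\le Ch^{-3}e^{-3.6\rho/h}\varpi^{-4}$. Each derivative costs a factor $C/h$ because $R$ is band-limited, and the lemma follows.

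Put $\chi_j=\chi(4^jhD)$, $Z_j=\chi_jZ$ and $y_j=Z-Z_j$. Since $|\nabla Z|\le C/\varpi$, we have $|y_j|+|\nabla Z_j|\le C_j/\varpi$. We claim that $y_{j+1}=O(\varpi^{-n})$ implies $y_j=O(\varpi^{-n-1})$, for $n\ge1$.

Inspection of the spectra gives $(1-\chi_j)N(Z_{j+1})=0$ and $(1-\chi_j)y_{j+1}=y_j$. The commutator of $\chi_j$ with multiplication by $N'(Z_{j+1})$ gains a factor $1/\varpi$. Taylor expansion about $Z_{j+1}$ therefore gives
\[
(1-\chi_j)N(Z)=N'(Z_{j+1})y_j+O(\varpi^{-n-1}).
\]
By \eqref{Zeq}, $y_j=S(1-\chi_j)N(Z)$ with $S=(1-\chi_{j+1})m(hD)|D|^{-2}$. The symbol of $S$ is $h^2$ times a smooth compactly supported function of $hk$. So $SN'(Z_{j+1})$ has norm $O(h^2)$ on both $L^\infty$ and $\varpi^{-n-1}L^\infty$, and a Neumann series proves the claim.

Descending from $y_{40}$ we obtain $y_1=O(\varpi^{-40})$. Finally, $R=(\chi_0-1)(N(Z)-N(Z_1))$.
\end{proof}

\begin{prop}\label{prop:force}
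Let $\Gamma(s)=h^2\sum_{x\in\Lambda_s}R(x)\cdot\partial_1Z(x)$. As $h\to0$, uniformly in $s$,
\[
\Gamma(s)=-\frac{hM}{2\pi}\Big(\sin\frac{2\pi s_1}h+o(1)\Big),\qquad\partial_1\Gamma(s)=-M\Big(\cos\frac{2\pi s_1}h+o(1)\Big).
\]
\end{prop}

\begin{proof}
The function $g=R\cdot\partial_1Z$ is band-limited and $O(\varpi^{-5})$. Poisson's formula gives
\begin{equation}\label{poisson}
\Gamma(s)=4\pi^2\sum_{n\in\Z^2}\hat g(2\pi n/h)\,e^{2\pi\ii n\cdot s/h}.
\end{equation}
Since $g$ is odd in $x_1$, the terms with $n_1=0$ vanish.

We first estimate the contribution of $\Psi_\flat$. In the transform of $R\cdot\partial_1\Psi_\flat$ at $k$, we may replace $R$ by $\chi(D-k)R$. This function is $O(\varpi^{-4})$ and has $L^2$ norm $O(w_2(k))$, while $\partial_1\Psi_\flat=O(1/\varpi)$. Splitting the Fourier integral at $|x|=e^{\rho|k|}$ bounds it by $C|k|^{1/2}w_2(k)$ for $|k|\ge1$.

By \eqref{R2}, \eqref{Rsplit} and Proposition~\ref{prop:E}, it follows that $\hat g=\hat R_1*\widehat{\partial_1A}+o(1)w_4$ for $|k|\ge2\pi/h$. In particular $|\hat g|\le Cw_4$ there. The terms with $|n|\ge\sqrt2$ are therefore negligible in \eqref{poisson} and in its derivative. For $k=2\pi e_1/h$, \eqref{profiles} and Lemma~\ref{lem:conv} give $\hat g(k)=(2\ii J+o(1))w_4(k)$, where
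\[
J=\int_0^1t^2(1-t)\,\big((1-\chi)\mathcal C\big)(2\pi te_1)\;b(2\pi(1-t)e_1)\,dt .
\]
The terms $n=\pm e_1$ thus contribute $-16\pi^2w_4(k)\big(J\sin(2\pi s_1/h)+o(1)\big)$, with the corresponding formula for the derivative.

It remains to show that $(2\pi)^4J=\pi\Theta$. Write $\beta(\tau)=b(\tau e_1)$ for $\tau\ge0$, and $\sigma(\tau)=4\sin^2(\tau/2)$. On this ray $\tau^2\mathcal C=2\beta^{*3}$ and $\sigma\beta=2\chi\beta^{*3}$. Hence
\[
(2\pi)^4J=\int_0^{2\pi}(2\beta^{*3}-\sigma\beta)(\tau)\,(2\pi-\tau)\,\beta(2\pi-\tau)\,d\tau=\pi\big(\beta^{*4}-(\sigma\beta)*\beta\big)(2\pi),
\]
where we symmetrized and used $\sigma(2\pi-\tau)=\sigma(\tau)$. Write $\beta=B+\beta_2$, with $\beta_2$ supported in $\tau\ge\pi$. Terms with two or more factors $\beta_2$ vanish at $2\pi$, so at that point
\[
\beta^{*4}=\Theta+4\beta_2*B^{*3},\qquad(\sigma\beta)*\beta=2\beta_2*(\sigma B)=4\beta_2*B^{*3}.
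\]
Subtraction gives the claim.
\end{proof}

\section{Existence and Linear Stability of the Rotating Waves}\label{sec:lin}

Throughout this section the lattice is $\Lambda^\bullet$ or $\Lambda^\square$.

\subsection{Existence and Uniqueness}

By Lemma~\ref{lem:XY} and \eqref{Zlat}, $L_Z:X\to Y$ has a uniformly bounded inverse. By Lemma~\ref{lem:R}, $\|R\|_Y\le C\|\varpi^2R\|\le C\eps$. The contraction principle gives an equivariant equilibrium
\begin{equation}\label{z}
z=Z+d,\qquad\|d\|_X\le C\eps,\qquad\|L_Zd+R\|_Y\le C\eps^2 .
\end{equation}
Since $\|z-\Psi\|_X\le Ch^2$, we have $|z-\Psi|+\varpi|\nabla(z-\Psi)|\le Ch$ at every site. This implies $|\re(z-\Psi)|\le Chx_1/\varpi$ for $x_1>0$. Indeed, if $x_1\le|x_2|+r_0$, sum the differences from the vertical axis and use oddness in $x_1$; otherwise use the uniform bound. As $\re\Psi\ge cx_1/\varpi$, the equilibrium $z$ is a rotating wave. We call it $z^\bullet$ or $z^\square$ according to the lattice.

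\begin{lem}\label{lem:odd}
Let $\alpha>0$ be arbitrary. Each of the two lattices carries at most one rotating wave $z$, and $Q_z(\zeta)\ge0$ for all finitely supported odd $\zeta$.
\end{lem}

\begin{proof}
Write $z=(u_1,u_2)$ and $K_z=-\Delta_h-1+|z|^2$. Then $K_zu_j=0$ and $Q_z(\zeta)=\langle\zeta,K_z\zeta\rangle+2\|z\cdot\zeta\|^2$. An odd scalar function is the sum of a function odd in $x_1$ and even in $x_2$, and a function with the opposite parities. It can therefore be written $\phi=u_1\phi_1+u_2\phi_2$, with $\phi_j$ even in each variable. The two summands are orthogonal for $K_z$, and summation by parts gives
\begin{equation}\label{ground}
\langle\phi,K_z\phi\rangle=2\sum_{j=1}^2\ \sum_{\text{edges }xy\text{ in }\{x_j>0\}}u_j(x)u_j(y)\big(\phi_j(x)-\phi_j(y)\big)^2\ge0 .
\end{equation}
This proves the second assertion.

For uniqueness we adapt the argument of Brezis and Oswald \cite{BO}. Let $\tilde z$ be another rotating wave and let $\vartheta$ be radial and finitely supported. Then
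\[
\langle\vartheta\tilde z,K_z\vartheta\tilde z\rangle+\langle\vartheta z,K_{\tilde z}\vartheta z\rangle+\|\vartheta(|z|^2-|\tilde z|^2)\|^2=\langle\vartheta z,K_z\vartheta z\rangle+\langle\vartheta\tilde z,K_{\tilde z}\vartheta\tilde z\rangle\le C\|\nabla\vartheta\|^2 .
\]
Logarithmic cutoffs give $\vartheta\to1$ pointwise with $\|\nabla\vartheta\|\to0$. Hence $|z|=|\tilde z|$, and by \eqref{ground} each $\tilde u_j/u_j$ is a positive constant. By equivariance the two constants agree, so $\tilde z=z$.
\end{proof}

\subsection{The Translation Modes}

For $v\in\R^2$ put $T_v=v_1\partial_1Z+v_2\partial_2Z$. By \eqref{Zlat}, $\av T_v=f(1)v+O(h|v|)$. So every even $\zeta\in\cH$ has a unique decomposition $\zeta=T_v+\eta$ with $\av\eta=0$.

\begin{prop}\label{prop:hess}
We have $\|L_zT_v\|_{\cH^*}\le C\eps|v|$ and $Q_z(T_v)=\kappa|v|^2$, where
\[
\kappa=(1+o(1))M\ \text{ for }z=z^\square,\qquad\kappa=-(1+o(1))M\ \text{ for }z=z^\bullet .
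\]
For even $\eta\in\cH$ with $\av\eta=0$,
\begin{equation}\label{lower}
Q_z(T_v+\eta)\ge(\kappa-C\eps^2)|v|^2+c\|\eta\|_\cH^2 .
\end{equation}
\end{prop}

\begin{proof}
Put $T=\partial_1Z$. Differentiating the definition of $R$ gives
\[
L_Z\partial_jZ=\partial_jR,\qquad N''(Z)[T,T]=L_Z\partial_1^2Z-\partial_1^2R .
\]
The first bound follows from Lemmas~\ref{lem:R} and \ref{lem:XY}(b). The form $v\mapsto Q_z(T_v)$ has the symmetries of the square, so it is a multiple of $|v|^2$. Since $N$ is a gradient, the trilinear form associated with $N''$ is symmetric. Using \eqref{z} and \eqref{Zlat},
\begin{align*}
Q_z(T)&=Q_Z(T)-\langle N''(Z)[T,T],d\rangle+O(\eps^2)\\
&=\langle\partial_1R,\partial_1Z\rangle-\langle\partial_1^2Z,L_Zd\rangle+\langle\partial_1^2R,d\rangle+O(\eps^2)\\
&=\langle\partial_1R,\partial_1Z\rangle+\langle R,\partial_1^2Z\rangle+O(\eps^2)=\partial_1\Gamma(s)+O(\eps^2).
\end{align*}
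Proposition~\ref{prop:force}, with $s_1=h/2$ or $s_1=0$, gives $\kappa$. Finally, $Q_z(\eta)\ge c\|\eta\|_\cH^2$ by Lemmas~\ref{lem:coer}(b) and \ref{lem:XY}(b), and the cross term is at most $C\eps|v|\|\eta\|_\cH$.
\end{proof}

For $z^\square$ the right side of \eqref{lower} is positive definite, and $1-|z^\square|^2\in\ell^2$ by Lemma~\ref{lem:XY}(c). Thus Hypothesis~\ref{hyp} holds for all large $\alpha$, and Theorem~\ref{thm:main} is reduced to Theorem~\ref{thm:nl}.

\subsection{Proof of Theorem~\ref{thm:PN}}

Let $z=z^\bullet$. The bounded self-adjoint operator $L_z$ preserves parity. By Lemma~\ref{lem:odd} and \eqref{lower}, its negative spectral subspace consists of even functions and has dimension at most two. For large $r_2$, the expansion of $f$ and \eqref{Zlat} give
\begin{equation}\label{log}
\int_{r\le r_2}|T_v|^2=\big(\pi\log r_2+O(\sqrt{\log r_2})\big)|v|^2,\qquad\|(1-\chi(\cdot/r_2))T_v\|_\cH\le\frac{C|v|}{r_2}.
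\end{equation}

Take $r_2=(hM)^{-1/2}$, so that $\log r_2\sim\pi\rho/h$. On the two-dimensional space of functions $\zeta=\chi(\cdot/r_2)T_v$, Proposition~\ref{prop:hess} and \eqref{log} give
\[
Q_z(\zeta)=-(1+o(1))M|v|^2,\qquad\|\zeta\|^2=(1+o(1))\pi^2\rho\,h^{-1}|v|^2 .
\]
By the min-max principle, $-L_z$ has two positive eigenvalues, and both are at least $(1-o(1))hM/(\pi^2\rho)$.

Conversely, let $\zeta=T_v+\eta$ be a corresponding eigenfunction. By \eqref{lower}, $0<-Q_z(\zeta)\le(1+o(1))M|v|^2$ and $\|\eta\|_\cH^2\le CM|v|^2$. So the $\ell^2$ norm of $\eta$ on $r\le M^{-1/2}$ is $O(|v|)$, and \eqref{log} gives $\|\zeta\|^2\ge(1-o(1))\pi^2\rho\,h^{-1}|v|^2$. Hence $\mu_j\sim hM/(\pi^2\rho)$, which is \eqref{eig}. The vector field is smooth on $z+\ell^2$, so nonlinear instability follows from the principle of linearized instability \cite[Theorem~5.1.3]{H}.

We turn to \eqref{barrier}. On either lattice, $\sum(\mathsf e_{Z+d}-\mathsf e_Z)$ converges absolutely, because $\nabla Z=O(1/\varpi)$ and $\varpi\nabla d$, $d$, $N(Z)$ lie in $\ell^2$. It equals $\langle R,d\rangle+O(\|d\|_X^2)=O(\eps^2)$. We may therefore replace both waves by $Z$.

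Let $T=(\partial_1+\partial_2)Z$. The derivative of $\mathsf e_Z(x+(t,t))$ with respect to $t$ is $h^2(\nabla Z\cdot\nabla T-N(Z)\cdot T)$, evaluated on $\Lambda_{(t,t)}$. By \eqref{Zlat} its $\ell^1$ norm is bounded in $t$. Since $|\nabla Z||T|=O(\varpi^{-2})$, we may sum by parts, and the sum is $\langle R,T\rangle=2\Gamma(t,t)$ by equivariance. The energy difference is thus
\[
-2\int_0^{h/2}\Gamma(t,t)\,dt+O(\eps^2)=(1+o(1))\frac{h^2M}{\pi^2},
\]
which is \eqref{barrier}.\qed

\section{Nonlinear Stability}\label{sec:nonlin}

We now prove Theorem~\ref{thm:nl}. The coupling is fixed, and constants may depend on it. We write $z$ for $z^\square$ and $\tilde z=ze^\psi$ for the perturbed solution, with $\psi=a+\ii\varphi$.

The wave $z$ has no zeros and $|z|\to1$ at infinity. So for small $\psi$, the $\ell^p$ norms of $\psi$ and $\tilde z-z$ are comparable. The equilibrium equation gives
\[
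h^{-2}\sum_{y\sim x}|z(y)-z(x)|^2=\Delta_h|z|^2+2(1-|z|^2)|z|^2\in\ell^2 .
\]
Hence the edge coefficients $c_{xy}=\overline{z(x)}z(y)$ satisfy $c_{xy}-1\in\ell^4$.

\subsection{The Relative Energy}

Each edge or site term in the energy of $\tilde z$ is a smooth function of $a(x)$, $a(y)$ and $\varphi(y)-\varphi(x)$, with derivatives bounded near zero uniformly over the lattice. Let $\mathcal E(\psi)$ be the sum of these terms after subtracting their first-order Taylor polynomials. Since $z$ is an equilibrium, the subtracted linear terms cancel for finitely supported $\psi$. Thus \eqref{GL} becomes
\begin{equation}\label{flow}
|\tilde z|^2\dot\psi=-\operatorname{grad}\mathcal E(\psi).
\end{equation}
With $\|\cdot\|_*$ as in \eqref{star}, Taylor's theorem gives
\begin{equation}\label{taylor}
2\mathcal E(\psi)=Q_z(z\psi)+O(\|\psi\|_*^3),\qquad\mathcal E'(\psi)\psi=Q_z(z\psi)+O(\|\psi\|_*^3),\qquad\|\dot\psi\|\le C\|\psi\|_* .
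\end{equation}

\begin{lem}\label{lem:energy}
For $\psi\in\ell^2$ with $\|\psi\|_*$ small, $\mathcal E(\psi)$ and $\mathcal E'(\psi)\psi$ are comparable to $\|\psi\|_*^2$.
\end{lem}

\begin{proof}
By \eqref{taylor} it suffices to prove $Q_z(z\psi)\ge c\|\psi\|_*^2$ for finitely supported $\psi$. The left side is nonnegative by Hypothesis~\ref{hyp} and Lemma~\ref{lem:odd}. Suppose that $\|\psi_n\|_*=1$ and $Q_z(z\psi_n)\to0$.

The even part of $z\psi_n$ tends to zero pointwise, by Hypothesis~\ref{hyp}. Let $\zeta_n$ be the odd part. By \eqref{ground} there are real $2\times2$ matrices $S_n$ with $\zeta_n-S_nz\to0$ pointwise. Also $z\cdot\zeta_n\to0$, so $z\cdot S_nz\to0$ at every site. The wave $z$ takes values in at least three different lines through the origin. Indeed, it meets both diagonals, and it cannot take values only in the diagonals because $c_{xy}\to1$. Hence the symmetric part of $S_n$ tends to zero. This means that $a_n\to0$ and $\nabla\varphi_n\to0$ pointwise.

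As a quadratic form in $a$ and $\nabla\varphi$, $Q_z(z\psi)$ has coefficients that converge at infinity to those of $\|\nabla a\|^2+2\|a\|^2+\|\nabla\varphi\|^2$. It follows that $\liminf Q_z(z\psi_n)\ge1$, a contradiction.
\end{proof}

\subsection{Decay of Perturbations}

\emph{Square-summable data.} The Sobolev inequality gives $\|\psi\|_4^2\le C\|\psi\|\|\psi\|_*$. By \eqref{flow}, \eqref{taylor} and Lemma~\ref{lem:energy},
\[
\frac12\frac d{dt}\||\tilde z|\psi\|^2=-\mathcal E'(\psi)\psi+\int|\tilde z|^2\dot a\,|\psi|^2\le-\big(c-C\|\psi\|\big)\|\psi\|_*^2 .
\]
For small $\|\psi(0)\|$, a continuity argument yields a global solution with $\|\psi(t)\|\le C\|\psi(0)\|$ and $\int_0^\infty\|\psi\|_*^2\,dt\le C\|\psi(0)\|^2$. Moreover $\frac d{dt}\mathcal E=-\||\tilde z|\dot\psi\|^2\le0$. Therefore
\begin{equation}\label{half}
\|\psi(t)\|_*\le C(1+t)^{-1/2}\|\psi(0)\|,\qquad\int_t^\infty\|\dot\psi\|^2\,ds\le C\|\psi(t)\|_*^2 .
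\end{equation}
The Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|\psi\|_p\le C_p\|\psi\|^{2/p}\|\psi\|_*^{1-2/p},\qquad 2\le p<\infty,
\end{equation}
now gives \eqref{decay} for $q=2$.

\emph{Summable data.} Let $\delta=\|\psi(0)\|_1<\infty$. The imaginary part of \eqref{flow} can be written
\[
\dot\varphi=\Delta_h\varphi+h^{-2}\sum_{y\sim x}F_{xy}+(1-|\tilde z|^2)\dot\varphi,
\]
where
\[
F_{xy}=\im\Big[c_{xy}\big(e^{a(x)+a(y)+\ii(\varphi(y)-\varphi(x))}-1\big)\Big]-\big(\varphi(y)-\varphi(x)\big)=-F_{yx}.
\]
The middle term is a discrete divergence, and $\|F\|_{4/3}\le C\|\psi\|_*$ because $c_{xy}-1\in\ell^4$. The last term has $\ell^1$ norm at most $C\|\dot\psi\|$. Duhamel's formula and the standard bounds for the discrete heat kernel give
\[
\|\varphi(t)\|\le\frac{C\delta}{(1+t)^{1/2}}+C\int_0^t\frac{\|\psi(s)\|_*}{(1+t-s)^{3/4}}\,ds+C\int_0^t\frac{\|\dot\psi(s)\|}{(1+t-s)^{1/2}}\,ds .
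\]

Suppose that $\|\psi(t)\|_*\le C\delta(1+t)^{-\gamma}$ with $\gamma\in\{\frac12,\frac34\}$. The first integral is then $O(\delta(1+t)^{1/4-\gamma})$. For the second, apply the Cauchy--Schwarz inequality and \eqref{half} on $[t/2,t]$ and on dyadic subintervals of $[0,t/2]$. This bounds it by $C\delta(1+t)^{-1/2}\log(2+t)$ if $\gamma=\frac12$, and by $C\delta(1+t)^{-1/2}$ if $\gamma=\frac34$. Since $\|a\|\le\|\psi\|_*$, in both cases
\[
\|\psi(t)\|\le C\delta(1+t)^{1/4-\gamma}.
\]
Applying \eqref{half} from time $t/2$ improves $\gamma$ to $\gamma+\frac14$. We may start from $\gamma=\frac12$ by \eqref{half}. After two steps,
\[
\|\psi(t)\|\le C\delta(1+t)^{-1/2},\qquad\|\psi(t)\|_*\le C\delta(1+t)^{-1},
\]
and \eqref{GN} gives \eqref{decay} for $q=1$. This proves Theorem~\ref{thm:nl}, and with it Theorem~\ref{thm:main}.\qed

\section{Discussion}\label{sec:disc}

We have shown that every sufficiently fine square lattice pins the Ginzburg--Landau vortex at the centre of a plaquette, and that the resulting rotating wave is asymptotically stable. The same mechanism makes the site-centred wave unstable. By \eqref{eig} the growth rate of that instability is exponentially small, so it is easily missed in a simulation on a fine grid.

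Our results do not cover intermediate coupling, and we have not computed $\alpha_0$. We expect the plaquette-centred wave to be stable for every $\alpha>0$. By Theorem~\ref{thm:nl}, the essential remaining point is the sign of one quadratic form on even functions.

We have also treated only $\lambda(R)=1-R^2$ with constant $\omega$. The sign in Proposition~\ref{prop:force} depends on the nearest singularities of $f$ being purely imaginary. For nonlinearities whose nearest singularities lie off that axis, the same calculation suggests an additional factor that oscillates in $\sqrt\alpha$. The two rotating waves would then exchange stability infinitely often as $\alpha\to\infty$. We have not proved this, and it would be especially interesting to decide it for spiral waves with non-constant $\omega$.

\end{document}
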